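\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{remarks}{Remarks}

\title[Minimality of the Point-Pushing Subgroup]{The Point-Pushing Subgroup is the Smallest Infinite Commensurated Subgroup of Type $\FP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

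\begin{abstract}
Let $g\geq2$, and let $P$ be the point-pushing subgroup of $\Mod(\Sigma_{g,1})$. We prove that every infinite subgroup of type $\FP$ whose commensurator has finite index contains a finite-index subgroup of $P$. Such a subgroup is commensurable with $P$ exactly when it contains no $\Z^2$. This extends Akin's theorem that, for $g\geq3$, the only normal genus $g$ surface subgroup is $P$, and it settles her question about genus $2$. The proof uses Bieri--Eckmann duality, $\ell^2$-Betti numbers, and an induction over subsurfaces.
\end{abstract}

\maketitle

\section*{Introduction}

Write $\Sigma_{g,n}$ for a closed oriented surface of genus $g$ with $n$ marked points, and $\Mod(\Sigma_{g,n})$ for its mapping class group. For $g\geq2$, the Birman exact sequence
\[1\longrightarrow P\longrightarrow\Mod(\Sigma_{g,1})\stackrel{F}{\longrightarrow}\Mod(\Sigma_g)\longrightarrow1\]
defines the \emph{point-pushing subgroup} $P\cong\pi_1(\Sigma_g)$. Akin \cite{Akin} proved that when $g\geq3$, no other normal subgroup of $\Mod(\Sigma_{g,1})$ is isomorphic to $\pi_1(\Sigma_g)$. We show that a finiteness condition can take the place of the isomorphism type, and that much less than normality is needed.

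Two subgroups are \emph{commensurable} if their intersection has finite index in each. A subgroup is \emph{commensurated} by $\Gamma$ if it is commensurable with all of its $\Gamma$-conjugates. It is \emph{virtually commensurated} if it is commensurated by a subgroup of finite index. For instance, normal subgroups of finite-index subgroups are virtually commensurated. A group $N$ has \emph{type $\FP$} if $\Q$ has a resolution by finitely generated projective $\Q N$-modules. This holds for surface groups, for hyperbolic groups, and for groups with a classifying space of finite type.

\begin{thm}[Minimality of $P$]\label{main}
Let $g\geq2$, and let $N<\Mod(\Sigma_{g,1})$ be an infinite, virtually commensurated subgroup of type $\FP$.
\begin{enumerate}
\item[(a)] $N$ contains a finite-index subgroup of $P$.
\item[(b)] The following are equivalent: $N$ is commensurable with $P$; $N$ contains no $\Z^2$; $N$ has rational cohomological dimension at most $2$.
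\end{enumerate}
\end{thm}

\begin{remarks}[on Theorem \ref{main}]\
\begin{enumerate}
\item[1.] Akin's argument adapts Formanek's characterization of $F_n$ inside $\operatorname{Aut}(F_n)$ \cite{Formanek}. It compares two symplectic representations of the whole mapping class group in the same dimension. Our method is different. Brendle--Margalit \cite{BM} and McLeay \cite{McLeay} study normal subgroups containing an element of small support; we make no assumption on supports. The related problem of uniqueness of surface bundle structures is studied in \cite{Chen,Salter}, and uniqueness can fail there.

\item[2.] Finite generation is not enough for (a). For $g\geq4$ the Johnson kernel is normal and finitely generated \cite{CEP}, and it meets $P$ inside $[P,P]$. It is also not enough for the commensurator to contain $P$. Indeed, a mapping torus group $P\rtimes\Z<\Mod(\Sigma_{g,1})$ with first Betti number at least $2$ has fiber subgroups that are not commensurable with $P$; see \cite{Akin}.

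\item[3.] The theorem finds the smallest subgroup in its class but does not list the larger ones. One would like to know that for $g\geq3$ they all have finite index. We do not prove this. By (a), it is equivalent to the assertion that every infinite, virtually commensurated subgroup of type $\FP$ in $\Mod(\Sigma_g)$ has finite index. For $g=2$ intermediate subgroups do exist: pull back a point-pushing subgroup along the Birman--Hilden map $\Mod(\Sigma_2)\to\Mod(\Sigma_{0,6})$.
\end{enumerate}
\end{remarks}

For normal subgroups we obtain an actual containment. Let $\Mod^\pm$ denote the extended mapping class group. Put $\hat P=P$ if $g\geq3$. If $g=2$, let $\hat P$ be the preimage under $F$ of the group generated by the hyperelliptic involution.

\begin{cor}[Normal subgroups]\label{normal}
Let $g\geq2$, and let $N$ be an infinite normal subgroup of a finite-index subgroup of $\Mod^\pm(\Sigma_{g,1})$. If $N$ has type $\FP$ and contains no $\Z^2$, then $N$ is a finite-index subgroup of $\hat P$. If $N\cong\pi_1(\Sigma_h)$ with $2\leq h\leq g$, then $N=P$.
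\end{cor}

\begin{remarks}[on Corollary \ref{normal}]\
\begin{enumerate}
\item[1.] The case $g=h=2$ answers the question left open in \cite{Akin}. Example \ref{example} shows that $\hat P$ cannot be replaced by $P$.
\item[2.] It follows that $P$ is characteristic in $\Mod^\pm(\Sigma_{g,1})=\operatorname{Aut}(P)$. Akin's deduction of $\operatorname{Out}(\Mod^\pm(\Sigma_{g,1}))=1$ from Burnside's theorem therefore works for $g=2$ as well. A remark in \cite{Akin} asserts the opposite in genus $2$, but the outer automorphisms of McCarthy quoted there belong to the closed surface.
\end{enumerate}
\end{remarks}

The same method shows that no other mapping class group has a surface subgroup of this kind.

\begin{thm}[Other surfaces]\label{PD}
Let $2g-2+n>0$. Suppose that an infinite, virtually commensurated subgroup $N<\Mod(\Sigma_{g,n})$ is a Poincar\'e duality group over $\Q$, of any dimension. Then $n=1$, $g\geq2$, and $N$ is commensurable with $P$.
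\end{thm}

\subsection*{Structure of the Proof}
We work in a finite-index subgroup $\Gamma$ that contains and commensurates $N$, and we put $P_0=P\cap\Gamma$. By Harer \cite{Harer}, $\Gamma$ is a duality group of dimension $\nu=4g-3$. The group $P_0$ acts trivially on its dualizing module $\St$ (see also \cite{Broaddus}). The following notion measures size relative to $N$.

\begin{dfn}
A subset of $\Gamma$ is \emph{bounded} if it lies in finitely many cosets $\gamma N$. The letter $\beta$, with or without primes, always denotes a bounded set.
\end{dfn}

Since $N$ is commensurated, each double coset $N\gamma N$ is bounded. Hence products and inverses of bounded sets are bounded. Theorem \ref{main}(a) says that $P_0$ is bounded. Let
\[B=\{x\in P_0\mid\text{the $P_0$-conjugacy class of $x$ is bounded}\}.\]
The proof has three parts.
\begin{itemize}
\item \textbf{Sections 1--2:} The subgroup $N$ forces a factorization $\St\cong D\otimes E$, and the nonvanishing of $\chi(\Gamma)$ forces $B$ to be bounded.
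\item \textbf{Sections 3--4:} We use the factorization to compare $P_0$ with subgroups of dimension $\nu-1$ and $\nu-2$.
\item \textbf{Section 5:} We take these subgroups to be supported on subsurfaces, in the spirit of Mess \cite{Mess}, and prove $B=P_0$ by induction on genus.
\end{itemize}
Section 6 proves Corollary \ref{normal} and Theorem \ref{PD}. Standard facts about mapping class groups can be found in \cite{FM}.

\section{The dualizing module: $\St\cong D\otimes E$}

All modules are over $\Q$, and right modules are made into left modules by inversion. A \emph{duality group} of dimension $k$ is a group $G$ of type $\FP$ and finite rational cohomological dimension for which $H^*(G;\Q G)$ is concentrated in degree $k$. Its \emph{dualizing module} $D_G=H^k(G;\Q G)$ has type $\FP$, and
\begin{equation}\label{duality}
\Ext^i_G(D_G,V)\cong H_{k-i}(G;V),\qquad H_k(G;D_G)\cong\Q.
\end{equation}
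It is a Poincar\'e duality group if $\dim D_G=1$. Duality groups are closed under passing to finite-index subgroups and under extensions, and dimensions add in extensions \cite{Bieri}.

In this section $\Gamma$ is any duality group, $\nu$ is its dimension, $\St=D_\Gamma$, and $N<\Gamma$ is a commensurated subgroup of type $\FP$. Let $\cS$ be the countable set of finite intersections of conjugates of $N$. The letters $U,U'$ denote members of $\cS$, and direct limits are taken as $U$ shrinks. A vector is \emph{smooth} if it is fixed by some $U$, and a $\Gamma$-module is smooth if all its vectors are. On smooth modules the functor $V\mapsto V^U$ is exact, by averaging. So $\Q[\Gamma/U]$ is projective among smooth modules.

For a subgroup $L<\Gamma$ and an $L$-module $W_0$, let $\cF(L,W_0)$ be the space of functions $f:\Gamma\to W_0$ such that
\begin{itemize}
\item $f(xl)=l^{-1}f(x)$ for $l\in L$,
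\item $f$ is left invariant under some $U$,
\item $f$ is supported in a set of the form $\beta L$.
\end{itemize}
Left translation makes this a smooth $\Gamma$-module.

\begin{lem}\label{functions}
Let $M$ be a $\Gamma$-module that has type $\FP$ over $N$, and let $V=\Ind_L^\Gamma V_0$. For each $j$ there is an $L$-module $W_0$ with
\[\varinjlim\Ext^j_U(M,V)\cong\cF(L,W_0).\]
\end{lem}

\begin{proof}
For a union $X$ of cosets $\gamma L$, let $V_X$ be the corresponding summand of $V$. The finiteness assumption gives
\[\Ext^j_U(M,V)=\bigoplus_{U\gamma L}\Ext^j_U(M,V_{U\gamma L}).\]
Put $W_0=\varinjlim\Ext^j_U(M,V_{UL})$, where the transition maps are restriction followed by the projection $V_{UL}\to V_{U'L}$. These maps are injective. It suffices to check this for $U'\lhd U$. In that case restriction is injective with $U$-invariant image, and $U$ permutes the sets $U'\gamma L\subset UL$ transitively. The group $L$ acts on $W_0$ by conjugation.

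For $\omega\in\Ext^j_U(M,V)$, let $e(\omega)\in W_0$ be its component at $UL$, and put $f_\omega(x)=e(x^{-1}\omega)$. Then $f_\omega(x)\neq0$ exactly when $\omega$ has a nonzero component at $UxL$. So $\omega\mapsto f_\omega$ is an equivariant injection into $\cF(L,W_0)$.

Every element of $\cF(L,W_0)$ is a finite sum of translates of functions $f$ that are $U$-invariant and supported on $UL$, for some $U$. By subdividing further, we may take $U$ so small that $f(1)$ comes from a class $\omega\in\Ext^j_U(M,V_{UL})$. Then $f=f_\omega$, so the map is onto.
\end{proof}

The next result is an equivariant version of the K\"unneth formula behind Margolis's theorem on commensurated subgroups of duality groups \cite[\S7]{Margolis}. The spectral sequences in this section are variants of Kropholler's \cite{Kropholler}.

\begin{prop}\label{tensor}
Every $U\in\cS$ is a duality group, of a common dimension $m$. There are $\Gamma$-modules $D$ and $E$ such that $D$ restricts to $D_U$ on each $U$, the module $E$ is smooth, and $\St\cong D\otimes E$.
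\end{prop}

\begin{proof}
The $\Gamma$-modules $\Q$ and $\Q[\Gamma/U]$ have type $\FP$, and so does the kernel of any surjection between modules of type $\FP$. Submodules of smooth modules are smooth. Hence we can build a resolution $R_*\to\Q$ whose terms are finite sums of modules $\Q[\Gamma/U]$.

Put $\cF=\cF(1,\Q)$ and $D^j=\varinjlim H^j(U;\Q U)$. The transition maps for $D^j$ are isomorphisms by Shapiro's lemma. Conjugation gives a right action of $\Gamma$ on $D^j$ that extends the usual action of each $U$. By Lemma \ref{functions} with $L=1$,
\[\varinjlim H^j(U;\Q\Gamma)\cong D^j\otimes\cF.\]
In the notation of that lemma, $e(\gamma^{-1}\omega\gamma)=e(\omega)\gamma$, and therefore $f_{\omega\gamma}(x)=f_\omega(x\gamma^{-1})\gamma$. So the left action of $\Gamma$ is on $\cF$ alone, while right multiplication on $\Q\Gamma$ induces the diagonal action on $D^j\otimes\cF$.

Let $I^*$ be an injective resolution of $\Q\Gamma$, and let $J^*$ be its subcomplex of smooth vectors. Then $H^j(J^*)=D^j\otimes\cF$. The double complex $\Hom_\Gamma(R_*,I^*)=\Hom_\Gamma(R_*,J^*)$ gives a spectral sequence of right $\Gamma$-modules
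\[D^j\otimes E^i\ \Longrightarrow\ H^{i+j}(\Gamma;\Q\Gamma),\qquad E^i:=H^i\bigl(\Hom_\Gamma(R_*,\cF)\bigr).\]
Each $E^i$ is smooth, because $\Hom_\Gamma(\Q[\Gamma/U],\cF)=\Q[U\backslash\Gamma]$.

For a cofinal chain $U_1\geq U_2\geq\cdots$, the left module $\cF$ is the increasing union of the modules $\Q[\Gamma/U_k]$. The inclusions split by averaging, so $\cF$ is projective among smooth modules. Thus $J^*$ has projective cohomology and is quasi-isomorphic to its cohomology. The spectral sequence therefore degenerates. Its abutment lives in a single degree, so exactly one $D^j$ and exactly one $E^i$ are nonzero. Call them $D=D^m$ and $E$.
\end{proof}

For a $\Gamma$-module $V$, put $\cE^j(V)=\varinjlim\Ext^j_U(D,V)$. These are the derived functors of $\cE^0$. The functor $\cE^0$ is right adjoint to the exact functor $D\otimes-$ on smooth modules, so it preserves injectives. Writing $\Ext_{\rm sm}$ for $\Ext$ in the category of smooth modules, we obtain a Grothendieck spectral sequence
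\begin{equation}\label{ss}
\Ext^i_{\rm sm}(E,\cE^j(V))\ \Longrightarrow\ \Ext^{i+j}_\Gamma(\St,V).
\end{equation}
If $L<\Gamma$ is a duality group of dimension $\nu-k$, put $V_L=\Ind_L^\Gamma D_L$. By \eqref{duality} and Shapiro's lemma,
\begin{equation}\label{one}
\Ext^k_\Gamma(\St,V_L)\cong H_{\nu-k}(L;D_L)\cong\Q.
\end{equation}

\section{Bounded conjugacy classes}

We keep $\Gamma$ and $N$ as in Section 1. If $A_1$ is a commensurated subgroup of a group $A$, and $A$ is generated by $A_1$ and finitely many other elements, then $A/A_1$ is the vertex set of a connected, locally finite, $A$-invariant graph. We call this a \emph{coset graph}. An automorphism of a graph is \emph{bounded} if it moves all vertices a uniformly bounded distance.

\begin{thm}[Trofimov \cite{Trofimov}; see also \cite{Moller}]\label{trofimov}
Suppose a group acts vertex-transitively, by bounded automorphisms, on a connected locally finite graph. Then there is an invariant partition of the vertices into finite sets on which the group induces a finitely generated free abelian group.
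\end{thm}

\begin{lem}\label{flat}
Let $A<\Gamma$ be generated by a bounded set, and suppose that each conjugacy class of $A$ is bounded. Then $A$ has a largest bounded subgroup $A^\flat$, the quotient $A/A^\flat$ is isomorphic to some $\Z^r$, and bounded subsets of $A$ have finite image in $A/A^\flat$.
\end{lem}

\begin{proof}
Take a coset graph on $A/(A\cap N)$. The distance that $a$ moves the coset of $x$ is the distance from the base vertex to the coset of $x^{-1}ax$. So $A$ acts by bounded automorphisms. Let $A^\flat$ be the kernel of the action on the partition given by Theorem \ref{trofimov}. It is bounded because the parts are finite. The quotient $\Z^r$ acts simply transitively on the parts, so bounded sets have finite image in it. In particular, every bounded subgroup lies in $A^\flat$.
\end{proof}

We use the standard properties of the $\ell^2$-Betti numbers $b_j$ from \cite[Ch.~6]{Luck}. They are finite for groups of type $\FP$, they are multiplicative in finite index, and $b_j(\bigcup G_i)\leq\liminf b_j(G_i)$ for an increasing union. We also need two vanishing results.
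\begin{itemize}
\item If $G'$ has type $\FP$, then all $b_j(G'\rtimes\Z)$ vanish. This is L\"uck's mapping torus argument: the Wang sequence gives $t\,b_j(G'\rtimes\Z)=b_j(G'\rtimes t\Z)\leq b_j(G')+b_{j-1}(G')$ for all $t\geq1$.
\item If all $b_j$ vanish for a commensurated subgroup of $\Gamma$, then they all vanish for $\Gamma$ \cite[Cor.~1.4]{BFS}.
\end{itemize}

\begin{prop}\label{elltwo}
Suppose that some $b_j(\Gamma)$ is nonzero. Let $A<\Gamma$ be normalized by $N$, with $AN$ commensurated by $\Gamma$. If each conjugacy class of $A$ is bounded, then $A$ is bounded.
\end{prop}

\begin{proof}
Put $G=AN$ and enumerate $A$. Let $A_i$ be the normal closure in $G$ of the first $i$ elements, and put $G_i=A_iN$. Elements of $A$ have bounded $G$-conjugacy classes, so Lemma \ref{flat} applies and gives $A_i/A_i^\flat\cong\Z^r$.

If $r=0$, then $[G_i:N]$ is finite and $b_j(G_i)=b_j(N)/[G_i:N]$ for all $j$.

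Suppose $r>0$. The group $N$ normalizes $A_i^\flat$ and acts on $\Z^r$ with finite orbits. So a finite-index subgroup $N_1<N$ acts trivially. The finite-index subgroup $A_iN_1<G_i$ is then an extension with quotient $\Z^r$ and kernel $A_i^\flat N_1$. This kernel is commensurable with $N$. Hence $A_iN_1=G'\rtimes\Z$ with $G'$ of type $\FP$, and all $b_j(G_i)$ vanish.

If $A$ were unbounded, then $[G_i:N]\to\infty$, and so $b_j(G_i)\to0$ for every $j$. All $\ell^2$-Betti numbers of $G$, and hence of $\Gamma$, would vanish. This is a contradiction.
\end{proof}

\section{Subgroups of codimension one: $P_0\subset\beta L$}

In Sections 3--5, $N$ is as in Theorem \ref{main}. Choose a finite-index normal subgroup $\Gamma\lhd\Mod(\Sigma_{g,1})$ that commensurates $N$ and acts trivially on $H_1(\Sigma_g;\Z/3)$. Replace $N$ by $N\cap\Gamma$, and put $P_0=P\cap\Gamma$. Both $\Gamma$ and $F(\Gamma)$ are torsion-free. By \cite{Harer}, $F(\Gamma)$ is a duality group of dimension $4g-5$, so $\Gamma$ is one of dimension $\nu=4g-3$. By Harer--Zagier \cite{HZ}, $\chi(\Gamma)\neq0$, so Proposition \ref{elltwo} applies.

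The set $B$ defined in the introduction is a normal subgroup of $\Gamma$. So is
\[C=\{\gamma\in\Gamma\mid[\gamma,P_0]\subset B\}.\]
By Proposition \ref{elltwo}, $B$ is bounded. We replace $N$ by the commensurable group $BN$, which does not change the bounded sets. Thus \emph{from now on $B$ lies in every $U\in\cS$.}

\begin{lem}\label{proper}
For every bounded set $\beta$, the set $P_0\cap\beta C$ is bounded.
\end{lem}

\begin{proof}
The set lies in finitely many cosets of the group $A=P_0\cap NC$. This group is normalized by $N$, and $AN=P_0N\cap NC$ is commensurated. For $x\in A$, the $NC$-conjugacy class of $x$ lies in $NxN$. So $A$ is bounded by Proposition \ref{elltwo}.
\end{proof}

The Lyndon--Hochschild--Serre spectral sequence identifies $\St$ with the dualizing module of $F(\Gamma)$. So $P_0$ acts trivially on $\St\cong D\otimes E$. A tensor product of two operators is the identity only if both are scalars. Therefore
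\begin{equation}\label{scalar}
P_0\text{ acts by scalars on $D$ and on $E$.}
\end{equation}
By an \emph{eigenvector} we mean a nonzero vector that spans a $P_0$-invariant line.

\begin{lem}\label{eigen}
Let $L<\Gamma$ with $L\cap P$ cyclic, and let $V$ be induced from $L$. Then $\cE^0(V)=0$. If some $\cE^j(V)$ contains an eigenvector, then $P_0\subset\beta L$ for some $\beta$.
\end{lem}

\begin{proof}
We first show that $K=N\cap P_0$ is not virtually cyclic. It is commensurated by $P_0$, and nontrivial cyclic subgroups of $P$ have cyclic commensurators. So it is enough to rule out $K=1$. In that case, for $p\in P_0$ and $x\in N\cap p^{-1}Np$, we have $pxp^{-1}x^{-1}\in K=1$. Since $P_0$ is finitely generated, a finite-index subgroup of $N$ centralizes $P_0$. But the centralizer of $P_0$ in $\Mod(\Sigma_{g,1})<\operatorname{Aut}(P)$ is trivial, because roots in $P$ are unique. This contradicts the assumption that $N$ is infinite.

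Suppose $D\to V$ is a nonzero $U$-map. By \eqref{scalar}, $U\cap P_0$ acts by scalars on its image. So $U\cap P_0$ preserves a nonempty finite subset of $\Gamma/L$, namely the support of a nonzero vector in the image. A finite-index subgroup of $K$ then lies in a conjugate of $L\cap P$, which is impossible. Thus $\cE^0(V)=0$.

Finally, view an eigenvector in $\cE^j(V)$ as a function on $\Gamma$, using Lemma \ref{functions}. Its support lies in some $\beta L$ and contains a coset $P_0\gamma=\gamma P_0$. Hence $P_0\subset\gamma^{-1}\beta L$.
\end{proof}

\begin{prop}\label{codimone}
Let $L<\Gamma$ be a duality group of dimension $\nu-1$ with $L\cap P$ cyclic. Then $\cE^1(V_L)\neq0$, and $P_0\subset\beta L$ for some $\beta$. Consequently, any $x\in P_0$ whose $L$-conjugacy class is bounded lies in $B$.
\end{prop}

\begin{proof}
Since $\cE^0(V_L)=0$, \eqref{ss} and \eqref{one} give $\Hom_\Gamma(E,\cE^1(V_L))\cong\Q$. By \eqref{scalar}, the module $\cE^1(V_L)$ contains an eigenvector, so Lemma \ref{eigen} gives $P_0\subset\beta L$. If $\beta'$ is the $L$-conjugacy class of $x$, then its $P_0$-conjugacy class lies in $\beta\beta'\beta^{-1}$.
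\end{proof}

\section{Subgroups of codimension two: $A\subset\beta L$}

If $\Gamma$ contained $P$, the previous section would suffice: we will see that it puts every simple loop of $P_0$ in $B$, and simple loops generate $P$. For general $\Gamma$ it gives only powers of simple loops, and we need a second tool.

\begin{prop}\label{codimtwo}
Let $L<\Gamma$ be a duality group of dimension $\nu-2$ with $L\cap P$ cyclic. Let $A<P_0$ be finitely generated, with $[L,A]\subset B$. Then $A\subset\beta L$ for some $\beta$.
\end{prop}

\begin{proof}
Suppose not. Then $P_0$ lies in no set $\beta L$ either, so by Lemma \ref{eigen} no $\cE^j(V_L)$ has an eigenvector. Write $W=\cE^1(V_L)=\cF(L,W_0)$. We have $\cE^0(V_L)=0$ and $\Hom_\Gamma(E,\cE^2(V_L))=0$. So \eqref{ss} and \eqref{one} give
\begin{equation}\label{line}
\Ext^1_{\rm sm}(E,W)\cong\Q.
\end{equation}
We derive a contradiction in four steps.

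\medskip
\textbf{\ref{codimtwo}.A. An $A$-invariant cohomology class.}
Functions in $W$ are invariant under the normal subgroup $B$, and $A$ commutes with $L$ modulo $B$. Hence $(\rho_af)(x)=f(xa)$ defines an action of $A$ on $W$ by $\Gamma$-module automorphisms. On the line \eqref{line} it acts by a character $\mu$. Put $\sigma_a=\mu(a)^{-1}\rho_a$.

Let $\lambda$ be the character by which $P_0$ acts on $E$. Choose a nonsplit extension $0\to W\to X\to E\to0$ of smooth modules, and consider its connecting map
\[E\longrightarrow H^1(P_0;W\otimes\lambda^{-1}).\]
If this map were zero, the $\lambda$-eigenspace of $X$ would map isomorphically onto $E$, since $W$ has no eigenvectors. That would split the extension. So the image contains a nonzero class, represented by a cocycle $z:P_0\to W$. By naturality, every $\sigma_a$ fixes this class. Thus for each $a\in A$ there is $w_a\in W$ with
\[z-\sigma_az=\delta w_a,\qquad\text{where }(\delta w)(p)=\lambda(p)^{-1}pw-w.\]

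\textbf{\ref{codimtwo}.B. A coset graph for $A$.}
Suppose $a,a'\in A$, with $a=\gamma l$ and $a'=\gamma'l'$ for some $l,l'\in L$. Since $l$ commutes with $A$ modulo $B$, we have
\begin{equation}\label{commute}
aa'\in\gamma\gamma'BL\qquad\text{and}\qquad a^{-1}a'\in\gamma^{-1}\gamma'BL.
\end{equation}
It follows that $A_1=A\cap NL$ is a subgroup, and that a subset of $A$ lies in some $\beta L$ if and only if it lies in finitely many cosets $aA_1$. It also follows that $A_1$ is commensurated in $A$.

Fix a coset graph $\mathcal G$ on $A/A_1$. By our assumption on $A$, it is infinite. The second formula in \eqref{commute} shows:
\begin{itemize}
\item[($*$)] For each $\beta$, the sets $A\cap\gamma\beta L$, for $\gamma\in\Gamma$, have uniformly bounded diameter in $\mathcal G$.
\end{itemize}
Being infinite, locally finite and vertex-transitive, $\mathcal G$ contains a bi-infinite geodesic $(a_nA_1)_{n\in\Z}$ with $a_0=1$. By choosing representatives successively in both directions, we arrange that $t_n=a_n^{-1}a_{n+1}$ takes only finitely many values. Put $\Lambda=\{a_n\mid n\in\Z\}$.

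\medskip
\textbf{\ref{codimtwo}.C. Summing along the geodesic.}
Put $v_n=\sigma_{a_n}w_{t_n}$, so that
\[\delta v_n=\sigma_{a_n}z-\sigma_{a_{n+1}}z.\]
The $v_n$ are left invariant under a common $U$. There is also a single $\beta$ such that $v_n(x)\neq0$ implies $a_n\in x^{-1}\beta L$. By ($*$), there is a constant $n_0$ such that the supports of $v_n$ and $v_{n'}$ are disjoint whenever $|n-n'|>n_0$. So the sums
\[v^+=\sum_{n\geq0}v_n,\qquad v^-=\sum_{n<0}v_n\]
are well-defined functions $\Gamma\to W_0$. By ($*$) again, for each $p$ the functions $\sigma_{a_n}z(p)$ vanish at any given point once $|n|$ is large. Hence $\delta v^+=z$ and $\delta v^-=-z$.

Suppose $v^++v^-=0$. Then the support of $v^+$ lies in the union of the supports of $v_0,\dots,v_{n_0}$. So $v^+\in W$, and $z$ is a coboundary. This contradicts the choice of $z$.

Therefore $u=v^++v^-$ is nonzero, and $\delta u=0$. The support of $u$ is $P_0$-invariant and lies in $\beta L\Lambda^{-1}$. As in Lemma \ref{eigen}, we conclude that
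\begin{equation}\label{nearline}
P_0\subset\beta'L\Lambda^{-1}.
\end{equation}

\textbf{\ref{codimtwo}.D. The contradiction.}
By \eqref{nearline}, for each $a\in A$ there is an $n$ with $a^{-1}a_n\in\beta'L$. So $\mathcal G$ lies in a bounded neighborhood of the geodesic, and is quasi-isometric to a line. A cobounded action on an unbounded hyperbolic space has a loxodromic element \cite[\S8]{Gromov}; let $y\in A$ be one. Then $\langle y\rangle$ has finitely many orbits of vertices. Hence $A=A_1\Phi\langle y\rangle$ for a finite set $\Phi\subset A$.

Now $A_1\Phi$ lies in a set of the form $\beta L$ and commutes with $L$ modulo $B$. So \eqref{nearline} gives $P_0\subset\beta''L\langle y\rangle$. Since $L\langle y\rangle$ centralizes $y$ modulo $B$, the $P_0$-conjugacy class of $y$ is bounded. Thus $y\in A\cap B\subset A_1$, and $y$ fixes a vertex. This is impossible for a loxodromic element.
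\end{proof}

\section{Conclusion: $B=P_0$}

For $h,b\geq1$, the mapping class group of a compact surface of genus $h$ with $b$ boundary components is a duality group of dimension $4h-4+2b$ \cite{Harer}.

Let $c\in P$ be an essential simple loop at the marked point. Let $L_c$ be the subgroup of $\Gamma$ supported in the complement of a regular neighborhood of $c$. This complement is either connected, of genus $g-1$ with two boundary components, or it has two components, of genus $j$ and $g-j$, with one boundary component each. In both cases $L_c$ is a duality group of dimension $4g-4=\nu-1$. It centralizes $c$, so $L_c\cap P$ is cyclic. Proposition \ref{codimone} now gives
\[\langle c\rangle\cap P_0\subset B.\]
Put $t=[P:P_0]$. The $t$-th powers of simple loops generate a normal subgroup of $P$ contained in $B$. The $t$-th power of any Dehn twist acts trivially on the quotient of $P$ by this subgroup. Hence
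\begin{equation}\label{twists}
\text{every Dehn twist has a nontrivial power in }C.
\end{equation}

Now let $c$ be separating, with complementary components $Y$ and $Y'$. We call these the \emph{sides} of $c$. Let $P_Y<P$ consist of the loops in the union of $Y$ and the neighborhood of $c$, and define $P_{Y'}$ similarly. These two groups generate $P$. The group $\Mod(Y)$ preserves $P_Y$ and fixes $P_{Y'}$ pointwise. Put
\[A_Y=P_0\cap P_Y,\qquad\Gamma_Y=\Gamma\cap\Mod(Y).\]

\begin{prop}\label{induction}
Let $1\leq j\leq g-1$. For every side $Y$ of genus $j$, we have $A_Y\subset B$, and $C\cap\Mod(Y)$ has finite index in $\Mod(Y)$.
\end{prop}

\begin{proof}
For each $j$, the first assertion implies the second. Indeed, the $P$-conjugates of $A_Y$ come from sides of the same genus, so the normal closure $\langle\!\langle A_Y\rangle\!\rangle$ in $P$ lies in $B$. A finite-index subgroup of $\Gamma_Y$ acts trivially on the finite group $P_Y/A_Y$. It then acts trivially on $P/\langle\!\langle A_Y\rangle\!\rangle$, and so it lies in $C$.

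We prove the first assertion by induction on $j$. Write $A=A_Y$. We will use groups of the form
\[L=L_1\times\Gamma_{Y'},\qquad L_1<C\cap\Mod(Y).\]
Any such $L$ lies in $L_c$, so $L\cap P$ is cyclic. It also satisfies $[L,A]\subset B$.

\medskip
\textbf{The case $j=1$.} Let $d$ be a nonseparating curve in $Y$, and put $L_1=C\cap\langle T_d,T_{\partial Y}\rangle$. By \eqref{twists}, $L_1\cong\Z^2$. So $L$ has dimension $2+(4g-6)=\nu-1$. Elements of $A$ have bounded $L$-conjugacy classes, and Proposition \ref{codimone} gives $A\subset B$.

\medskip
\textbf{The case $j\geq2$.} Choose disjoint subsurfaces $Y_1,Y_2\subset Y$, each of positive genus with one boundary component, whose complement in $Y$ is a pair of pants. Each $Y_i$ is isotopic to a side of some separating simple loop, and has genus less than $j$. By induction and \eqref{twists},
\[L_1=C\cap\bigl(\Mod(Y_1)\times\Mod(Y_2)\times\langle T_{\partial Y}\rangle\bigr)\]
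has finite index in this product. So $L$ has dimension
\[(4j-4)+1+\bigl(4(g-j)-2\bigr)=\nu-2.\]
Proposition \ref{codimtwo} gives $A\subset\beta L$.

Since $[L,A]\subset B$, it follows that the conjugacy classes of $A$ are bounded. By Lemma \ref{flat}, $A/A^\flat\cong\Z^r$. The group $\Gamma_Y$ normalizes $A$, hence also $A^\flat$. We claim that it acts trivially on $\Z^r$.

Fix $h\in\Gamma_Y$. Write $a\in A$ as $a=bl_1l_2$ with $b\in\beta$, $l_1\in L_1$ and $l_2\in\Gamma_{Y'}$. Since $h$ commutes with $l_2$ and $l_1$ lies in the normal subgroup $C$,
\[hah^{-1}a^{-1}=(hbh^{-1})(hl_1h^{-1}l_1^{-1})b^{-1}\in h\beta h^{-1}\beta^{-1}C.\]
By Lemma \ref{proper}, these commutators form a bounded set as $a$ varies. So the endomorphism $h-1$ of $\Z^r$ has finite image, and is therefore zero. This proves the claim.

The $(\Gamma_Y\times\Gamma_{Y'})$-conjugacy class of any $a\in A$ thus lies in the bounded set $aA^\flat$. The group $\Gamma_Y\times\Gamma_{Y'}$ has finite index in $L_c$, so Proposition \ref{codimone} gives $a\in B$.
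\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $c$ be a separating simple loop. Applying Proposition \ref{induction} to both of its sides, we see that $C\cap L_c$ has finite index in $L_c$. Every element of $P_0$ has a bounded conjugacy class under $C\cap L_c$. So Proposition \ref{codimone} gives $P_0=B$. Hence $P_0$ is bounded, which means that $N\cap P$ has finite index in $P$.

(b) The first condition clearly implies the other two. For the converse, $K=N\cap P$ is now a closed surface group that is normal in $N$. The Lyndon--Hochschild--Serre spectral sequence gives
\[H^j(N;\Q N)\cong H^{j-2}(N/K;\Q[N/K]).\]
The left side is nonzero for $j=m$. If $m\leq2$, it follows that $H^0(N/K;\Q[N/K])\neq0$, and so $N/K$ is finite. Since $m$ is the rational cohomological dimension of $N$, it remains to show that $m\leq2$ when $N$ contains no $\Z^2$.

For every simple loop $c$, each $U\in\cS$ contains a nontrivial power of $c$. Any element of $U\cap L_c$ commutes with this power, so it has a nontrivial power in $P$. As $F(\Gamma)$ is torsion-free, the element itself lies in $P$. Thus $U\cap L_c$ is cyclic for all $c$ and $U$.

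Fix $c$. By Proposition \ref{codimone} and \eqref{duality}, there is a $U$ with
\[H_{m-1}(U;V_{L_c})\cong\Ext^1_U(D,V_{L_c})\neq0.\]
By Shapiro's lemma, the left side is a direct sum of homology groups of the cyclic groups $U\cap L_{\gamma(c)}$, for $\gamma\in\Gamma$. Therefore $m-1\leq1$.
\end{proof}

\section{Normal subgroups and other surfaces}

\begin{proof}[Proof of Corollary \ref{normal}]
Apply Theorem \ref{main} to $N\cap\Mod(\Sigma_{g,1})$. It shows that $N$ is commensurable with $P$. The image of $N$ in $\Mod^\pm(\Sigma_g)$ is then a finite group normalized by a finite-index subgroup. It therefore commutes with a power of every Dehn twist. So its elements preserve orientation and fix every isotopy class of curves. The only nontrivial such element is the hyperelliptic involution in genus $2$. Thus $N$ is a finite-index subgroup of $\hat P$.

Suppose $N\cong\pi_1(\Sigma_h)$ with $2\leq h\leq g$. If $g\geq3$, then $h-1=[P:N](g-1)$, and so $N=P$. If $g=2$, then
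\[\hat P=\langle x_1,\dots,x_6\mid x_1^2,\dots,x_6^2,\ x_1\cdots x_6\rangle\]
has Euler characteristic $-1$, so $N$ has index $2$. Since $N$ is torsion-free, it is the kernel of the map to $\Z/2$ that is nontrivial on every $x_i$. The same is true of $P$, so $N=P$.
\end{proof}

\begin{exm}\label{example}
Let $g=2$, and let $N$ be the intersection of the kernels of all surjections from $\hat P$ to the alternating group $\mathfrak A_5$. This is a characteristic subgroup of finite index in $\hat P$, so it is normal in $\Mod^\pm(\Sigma_{2,1})$. Choose involutions $s_1,s_2,s_3$ that generate $\mathfrak A_5$. The surjection sending both $x_{2i-1}$ and $x_{2i}$ to $s_i$ shows that $N$ is torsion-free. So $N$ is a closed surface group. The quotient $\hat P/N$ is a product of copies of $\mathfrak A_5$ and has no subgroup of index $2$. Therefore $N\not\subset P$.
\end{exm}

\begin{proof}[Proof of Theorem \ref{PD}]
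We may assume $(g,n)\neq(0,3)$, since that mapping class group is finite. Choose a torsion-free finite-index subgroup $\Gamma$ commensurating $N$, and replace $N$ by $N\cap\Gamma$. By \cite{Harer}, $\Gamma$ is a duality group of dimension
\[\nu=\begin{cases}4g-5&n=0,\\4g-4+n&g,n\geq1,\\n-3&g=0.\end{cases}\]
In Proposition \ref{tensor}, the module $D$ is now one-dimensional.

Let $L<\Gamma$ be any duality subgroup of dimension $\nu$. By \eqref{ss} and \eqref{one}, there is a nonzero $U$-map $D\to V_L$ for some $U$. The support of its image is a finite $U$-invariant subset of $\Gamma/L$. Since $N$ is commensurated, it follows that $N\cap L$ has finite index in $N$.

If $n\geq2$, let $d$ be a curve bounding a disk with two marked points. If $n=0$ or $(g,n)=(1,1)$, let $d$ be a nonseparating curve. The stabilizer of $d$ is virtually a central extension by $\Z$ of the mapping class group of the cut surface. By the formula above, it is virtually a duality group of dimension $\nu$. So each $\Gamma$-translate of $d$ is fixed by a finite-index subgroup of $N$. Finitely many translates fill the surface, and so $N$ is finite, a contradiction.

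The only case left is $n=1$ and $g\geq2$. Here the preimage under $F$ of the stabilizer of a nonseparating curve in $\Sigma_g$ is virtually a duality group of dimension $\nu$. The same argument shows that $F(N)$ is finite. So $N$ contains no $\Z^2$, and Theorem \ref{main}(b) applies.
\end{proof}

\end{document}
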